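\documentclass[leqno,11pt,oneside]{amsart}

\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hS}{\widehat{S}}

\begin{document}

\title{Skyscraper sheaves, complete local rings, and birationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

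\begin{abstract}
Suppose that a fully faithful exact functor between the derived categories of smooth projective varieties $X$ and $Y$ takes the skyscraper sheaf of a point $x$ to that of a point $y$. Li, Lin and Zhao proved that $X$ and $Y$ are then birational. We give a short proof, valid over any field, which uses neither a Fourier--Mukai kernel nor any point other than $x$ and $y$. The functor identifies the complete local rings at these two points, and one elementary lemma shows that it identifies the local rings inside them.
\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The derived category $\Db(X)$ of a smooth projective variety need not determine its birational class, as one sees from an abelian variety and its dual \cite{Muk81}. It does so under suitable extra hypotheses, for instance when $X$ is of general type \cite[Theorem 2.3]{Kaw02}.

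One can also put the extra hypothesis on the functor. Over an algebraically closed field of characteristic zero, Li, Lin and Zhao \cite[Theorem 3.1]{LLZ24} showed that birationality follows as soon as a fully faithful functor preserves a single skyscraper sheaf. The purpose of this note is to give a simpler proof of their theorem, in the following form.

\begin{Thm}[Theorem \ref{thm:main}]
Let $\sF\colon\Db(X)\to\Db(Y)$ be a fully faithful exact functor, where $X$ and $Y$ are irreducible smooth projective varieties over a field $k$. If $\sF(\cO_x)\cong\cO_y[m]$ for closed points $x\in X$, $y\in Y$ and an integer $m$, then $\cO_{X,x}\cong\cO_{Y,y}$ as $k$-algebras. In particular, $X$ is birational to $Y$.
\end{Thm}

There are two steps. The coherent sheaves supported at $x$ are the iterated extensions of $\cO_x$, so $\sF$ matches them with those supported at $y$. This gives a ring isomorphism $\widehat{\cO}_{X,x}\cong\widehat{\cO}_{Y,y}$. Next, a formal function at $x$ is algebraic exactly when it is the ratio of two morphisms between objects that are invertible at $x$ (Lemma \ref{lem:algebraic}). Both $\sF$ and its left adjoint carry such ratios to such ratios, and the theorem follows.

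For equivalences, the result goes back to Bridgeland and Maciocia \cite[Lemma 2.5]{BM01}; see also \cite[Corollary 6.14]{Huy06}. Their method is to represent $\sF$ by a kernel on $X\times Y$, using Orlov's theorem \cite{Orl97}, and to extract a birational map from the kernel. A variant for fully faithful functors, under assumptions on $K_X$, is in \cite[Section 4]{LLZ24}. The proof of the general case in \cite{LLZ24} uses no kernel. It spreads the hypothesis to open sets $U\ni x$ and $V\ni y$, constructs an equivalence $\mathrm{Coh}(U)\simeq\mathrm{Coh}(V)$, and applies the Gabriel--Rosenberg reconstruction theorem.

The argument closest to ours is that of Liu \cite[Section 2.1]{Liu11}, again for equivalences. The idea of comparing the two local rings directly is already there. Liu realizes them as endomorphism rings in Verdier quotients, and uses Orlov's theorem to see that $\sF(\cO_X)$ is a line bundle near $y$. Testing line bundles and maps between them against sheaves of finite length is also a known technique, used by Olander in \cite[Section 3]{Ola20}.

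What we add is the passage through the completion, together with Lemma \ref{lem:algebraic}. The ring isomorphism is then available from the start, and only two inclusions remain to be checked. No kernel, quotient category, semicontinuity argument or reconstruction theorem is needed. Beyond textbook homological algebra, the only input is the existence of a left adjoint \cite{BVdB03}. This is also used in \cite{LLZ24}, is a hypothesis in \cite{Orl97}, and is trivial for an equivalence.

\subsection*{Convention}
The field $k$ is arbitrary. Varieties are integral, separated and of finite type over $k$, and exact functors are $k$-linear. We write $\Db(X)$ for the bounded derived category of coherent sheaves. For a closed point $x$, the skyscraper sheaf with stalk the residue field $\kappa(x)$ is denoted by $\cO_x$.

\section{Local rings from sheaves of finite length}

\subsection{The left adjoint}\label{sec:adjoint}
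Let $X$ and $Y$ be smooth projective varieties. By \cite[Theorem 1.1]{BVdB03}, a contravariant cohomological functor $H$ from $\Db(X)$ to vector spaces is representable provided that $\sum_i\dim_kH(E[i])<\infty$ for all $E$. It is a standard consequence that every exact functor $\sF\colon\Db(X)\to\Db(Y)$ has a left adjoint $\sG$. Indeed, for $N\in\Db(Y)$, take $\sG(N)$ to be the derived dual of the object representing $E\mapsto\Hom(N,\sF(E^\vee))$.

\subsection{Formal functions}
For the rest of this section, $x$ is a closed point of an arbitrary variety $X$. Let $R=\cO_{X,x}$, with maximal ideal $\fm$ and completion $\hR\supset R$. Let $\cA_x\subset\Db(X)$ be the full subcategory of objects isomorphic to a coherent sheaf with support in $\{x\}$. Taking the stalk identifies $\cA_x$ with the category of $R$-modules of finite length. Each $r\in\hR$ therefore acts on each $T\in\cA_x$ by an endomorphism $r_T$, naturally in $T$.

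The next lemma is a well-known instance of recovering a ring as the center of a category, as in \cite{Gab62}.

\begin{Lem}\label{lem:center}
The map $r\mapsto(r_T)_T$ is an isomorphism from $\hR$ to the $k$-algebra $\End(\id_{\cA_x})$ of natural endomorphisms of the identity functor.
\end{Lem}

\begin{proof}
A natural endomorphism $\theta$ acts on $R/\fm^n$ as multiplication by a unique $r_n\in R/\fm^n$. By naturality the $r_n$ are compatible, so they come from a unique $r\in\hR$. Every element of a module $T$ of finite length lies in the image of some map $R/\fm^n\to T$, so naturality gives $\theta_T=r_T$.
\end{proof}

\subsection{Algebraic functions}
For $E\in\Db(X)$ and $T\in\cA_x$, we view $\Hom(E,T[i])$ as an $\hR$-module through the action on $T$. These modules suffice to single out $R$ inside $\hR$. The first notion below is a one-point version of the invertible objects of Bondal and Orlov \cite{BO01}.

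\begin{Def}\label{def:fraction}
An object $E\in\Db(X)$ is \emph{invertible at $x$} if the module $\Hom(E,\cO_x[i])$ has length one for $i=0$ and vanishes for $i\neq0$.

A \emph{fraction for} $r\in\hR$ is a pair of morphisms $a,b\colon E\to E'$ between objects invertible at $x$ such that
\begin{enumerate}
\item[(1)] $h\circ b\neq0$ for some $h\colon E'\to\cO_x$;
\item[(2)] $h\circ a=r\cdot(h\circ b)$ for all $T\in\cA_x$ and all $h\colon E'\to T$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{lem:algebraic}
An element $r\in\hR$ lies in $R$ if and only if there is a fraction for $r$.
\end{Lem}

\begin{proof}
The stalk functor is left adjoint to the skyscraper functor, and both are exact. Hence there are $\hR$-linear isomorphisms, natural in $E$,
\begin{equation}\label{eq:stalk}
\Hom(E,T[i])\cong\Hom_{\mathrm{D}(R)}(E_x,T_x[i])\qquad(E\in\Db(X),\ T\in\cA_x).
\end{equation}
Let $P^\bullet$ be a minimal free resolution of the complex $E_x$. Its differentials vanish modulo $\fm$, so $\Hom(E,\cO_x[i])\cong\Hom_R(P^{-i},\kappa(x))$. Thus $E$ is invertible at $x$ if and only if $E_x\cong R$ in $\mathrm{D}(R)$.

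Let $a,b\colon E\to E'$ be a fraction for $r$, and choose isomorphisms $E_x\cong R\cong E'_x$. The stalks of $a$ and $b$ become elements $\alpha,\beta\in R$. By \eqref{eq:stalk}, both $\Hom(E',T)$ and $\Hom(E,T)$ become $T_x$, and composition with $a$ and $b$ becomes multiplication by $\alpha$ and $\beta$. Condition (1) says that $\beta$ is a unit of $R$. Condition (2) says that $\alpha-r\beta$ annihilates every $R/\fm^n$, so it is zero in $\hR$. Therefore $r=\alpha\beta^{-1}\in R$.

Conversely, regard $r\in R$ as a rational function. Let $\cI\subset\cO_X$ be its ideal of denominators, the coherent ideal of local sections $f$ such that $rf$ is regular. Then $\cI_x=R$. Multiplication by $r$ and the inclusion are morphisms $a,b\colon\cI\to\cO_X$ with stalks $r$ and $1$, so they form a fraction for $r$.
\end{proof}

\section{Fully faithful functors and local rings}

\subsection{Main result}

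\begin{Thm}\label{thm:main}
Let $\sF\colon\Db(X)\to\Db(Y)$ be a fully faithful exact functor, where $X$ and $Y$ are irreducible smooth projective varieties over a field $k$. If $\sF(\cO_x)\cong\cO_y[m]$ for closed points $x\in X$, $y\in Y$ and an integer $m$, then $\cO_{X,x}\cong\cO_{Y,y}$ as $k$-algebras. In particular, $X$ is birational to $Y$.
\end{Thm}

The two steps of the proof are in Sections \ref{sec:complete} and \ref{sec:local}. Replacing $\sF$ by $\sF[-m]$, we assume that $m=0$. Put $R=\cO_{X,x}$ and $S=\cO_{Y,y}$.

\subsection{Isomorphism of the complete local rings}\label{sec:complete}

\begin{Prop}\label{prop:complete}
The functor $\sF$ restricts to an equivalence $\cA_x\to\cA_y$, and there is an isomorphism of $k$-algebras $\varphi\colon\hR\to\hS$ such that
\begin{equation}\label{eq:phi}
\sF(r_T)=\varphi(r)_{\sF T}\qquad(r\in\hR,\ T\in\cA_x).
\end{equation}
\end{Prop}

\begin{proof}
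The objects of length $n+1$ in $\cA_x$ are exactly the cones of morphisms $\cO_x[-1]\to T$ with $T\in\cA_x$ of length $n$, and likewise in $\cA_y$. The functor $\sF$ preserves cones and gives bijections
\[
\Hom(\cO_x[-1],T)\cong\Hom(\cO_y[-1],\sF T).
\]
By induction on $n$, it maps the objects of length $n$ in $\cA_x$ onto those in $\cA_y$, up to isomorphism. Being fully faithful, it restricts to an equivalence. This equivalence identifies $\End(\id_{\cA_x})$ with $\End(\id_{\cA_y})$, and Lemma \ref{lem:center} yields $\varphi$.
\end{proof}

\subsection{Isomorphism of the local rings}\label{sec:local}

\begin{Prop}\label{prop:local}
We have $\varphi(R)=S$.
\end{Prop}

\begin{proof}
Let $\sG$ be the left adjoint of $\sF$. For $E\in\Db(X)$, $N\in\Db(Y)$, $T\in\cA_x$ and $i\in\mathbb{Z}$, full faithfulness and adjunction give isomorphisms of groups
\begin{align}
\Hom(E,T[i])&\cong\Hom(\sF E,(\sF T)[i]),\label{eq:F}\\
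\Hom(\sG N,T[i])&\cong\Hom(N,(\sF T)[i]).\label{eq:G}
\end{align}
They are natural in $E$ and $N$, so they respect precomposition with morphisms. They are natural in $T$, so by \eqref{eq:phi} they turn multiplication by $r\in\hR$ into multiplication by $\varphi(r)$. Moreover $\sF(\cO_x)\cong\cO_y$, and every object of $\cA_y$ is isomorphic to some $\sF T$. Each condition in Definition \ref{def:fraction} therefore transfers across \eqref{eq:F} and across \eqref{eq:G}:
\begin{itemize}
\item if $(a,b)$ is a fraction for $r$, then $(\sF a,\sF b)$ is a fraction for $\varphi(r)$, by \eqref{eq:F};
\item if $(c,d)$ is a fraction for $\varphi(r)$, then $(\sG c,\sG d)$ is a fraction for $r$, by \eqref{eq:G}.
\end{itemize}
By Lemma \ref{lem:algebraic}, $r\in R$ if and only if $\varphi(r)\in S$. Since $\varphi$ is bijective, $\varphi(R)=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
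By Propositions \ref{prop:complete} and \ref{prop:local}, $\varphi$ restricts to an isomorphism of $k$-algebras $\cO_{X,x}\cong\cO_{Y,y}$. Passing to fields of fractions gives $k(X)\cong k(Y)$ over $k$.
\end{proof}

\begin{Rem}
Smoothness and projectivity were used only in Section \ref{sec:adjoint}, to produce $\sG$. Theorem \ref{thm:main} thus holds for arbitrary varieties, possibly singular or non-proper, whenever $\sF$ has a left adjoint. In particular it holds for every exact equivalence $\Db(X)\simeq\Db(Y)$ taking $\cO_x$ to a shift of $\cO_y$.
\end{Rem}

\end{document}
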